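\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper, margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\So}{\Sigma^{\circ}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\tu}{tu}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\SL}{SL}

\title{Connected sums with untwisting number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

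\begin{document}

\begin{abstract}
We prove that every $(1,1)$-knot, in particular every torus knot and every two-bridge knot, is a connected summand of a knot that is untied by a single null-homologous twist. We also show that the triangle inequalities are the only constraints on the positive values taken by the untwisting number on two knots and their sum. The same holds for the algebraic unknotting number. The knot $T(2,5)\#-T(2,3)$, recently shown to have algebraic unknotting number $1$, is untied by one twist on four strands. Hence Scharlemann's primeness theorem and the conjectured monotonicity of the unknotting number under connected sum both become false once twists on four strands are allowed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
A \emph{null-homologous twist} inserts a full twist into $2p$ parallel strands of a knot, $p$ of which point in each direction. For $p=1$ this is a crossing change. The \emph{untwisting number} $\tu(K)$ is the least number of such twists that turn $K$ into the unknot. If each twist may involve at most $2p$ strands, the resulting invariant is denoted by $\tu_p(K)$; see \cite{Ince,McCoy}. These invariants interpolate between the unknotting number $u$ and the algebraic unknotting number $u_a$:
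\begin{equation}\label{eq:chain}
  u(K)=\tu_1(K)\ge \tu_2(K)\ge\dots\ge\tu(K)\ge u_a(K).
\end{equation}

The two ends of this chain behave differently under connected sum. Scharlemann \cite{Sch} proved that knots with $u=1$ are prime. Although $u$ is not additive \cite{BH1,BH2,DKT}, the inequality
\begin{equation}\label{eq:mono}
  u(K_1\# K_2)\ge \max(u(K_1),u(K_2))
\end{equation}
remains open; see \cite[Problem 1.3]{K3}. At the other end, Borodzik and Politarczyk \cite[Theorem~1.2]{BP} found that $u_a(T(2,5)\#-T(2,3))=1$, whereas $u_a(T(2,5))=2$. Here $-K$ is the mirror image of $K$ with reversed orientation.

The equality $u_a=1$ is a statement about the Blanchfield pairing. It provides a crossing change leading to some knot with trivial Alexander polynomial, and says nothing about reaching the unknot. We show that the drop found in \cite{BP} is geometric, that it can be arbitrarily large, and that it occurs for every invariant in \eqref{eq:chain} after the first.

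A \emph{$(g,1)$-knot} is a knot that meets each handlebody of some genus $g$ Heegaard splitting of $S^3$ in one boundary-parallel arc. Torus knots and two-bridge knots are $(1,1)$-knots \cite{MSa}. A knot with bridge number $b$ is a $(b-1,1)$-knot \cite{Doll}, so the following result applies to every knot.

\begin{theorem}\label{thm:summand}
  Let $K$ be a $(g,1)$-knot, where $g\ge1$.
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item There is a $(g,1)$-knot $J$ such that $\tu(K\# J)\le g$.
    \item We have $\tu(K\#-K)\le 2g$.
  \end{enumerate}
  Neither bound can be lowered, for any $g$. In particular, every nontrivial $(1,1)$-knot is a summand of a knot with untwisting number $1$.
\end{theorem}

The untwisting number is unbounded on $(1,1)$-knots, since $\tu(T(2,2n+1))=n$. For these knots we can name the second summand and count the strands.

\begin{theorem}\label{thm:strands}
  For every $n\ge1$, the knot $T(2,2n+1)\#-T(2,2n-1)$ is untied by one null-homologous twist on $2n$ strands. Consequently, for all $p\ge2$ and $k\ge1$, there are nontrivial knots $K_1$ and $K_2$ with
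  \[
    \tu_p(K_1)=pk,\qquad \tu_p(K_1\# K_2)=k.
  \]
\end{theorem}

The case $n=2$ is the knot studied in \cite{BP}. Our last result lists all the values that $\tu$ and $u_a$ can take on two knots and their sum.

\begin{theorem}\label{thm:triples}
  For positive integers $a,b,c$, the following conditions are equivalent.
  \begin{enumerate}
    \item $|a-b|\le c\le a+b$;
    \item there are knots with $\tu(K_1)=a$, $\tu(K_2)=b$ and $\tu(K_1\# K_2)=c$;
    \item there are knots with $u_a(K_1)=a$, $u_a(K_2)=b$ and $u_a(K_1\# K_2)=c$.
  \end{enumerate}
\end{theorem}

We do not decide the inequality \eqref{eq:mono} for $u$ itself. Theorem~\ref{thm:strands} does restrict its possible proofs. No invariant that vanishes on the unknot and changes by at most $1$ under a null-homologous twist on four strands can even show that $u(T(2,5)\#-T(2,3))\ge2$.

\subsection{Review of the construction}
Two cut systems $\alpha,\beta$ on a surface with two marked points describe a knot $K(\alpha,\beta)$. Surgery on a third cut system $\gamma$ breaks this knot into $K(\alpha,\gamma)\# K(\gamma,\beta)$. If the three systems become standard once the marked points are forgotten, this surgery is a sequence of twists. The twists are null-homologous provided that a linear relation holds in the homology of the twice-punctured surface.

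Neither condition limits the complexity of the curves relative to the marked points. We can therefore prescribe $K(\alpha,\gamma)=K$ and still choose $\beta$ so that $K(\alpha,\beta)$ is trivial. This gives Theorem~\ref{thm:summand}. For two-bridge knots the curves are encoded by slopes, and the second summand can be read off; see Theorem~\ref{thm:twobridge}.

\subsection{Connections to earlier work}
The invariants $\tu$ and $\tu_p$ were introduced by Ince \cite{Ince}, following Mathieu and Domergue, and were studied further in \cite{Liv,McCoy,AIKRT}.

Composite knots obtained from the unknot by one twist, with no condition on the linking number, have been known since the work of Motegi and Shibuya \cite{MSh} and of Teragaito \cite{Ter}. Goodman-Strauss \cite{GS} and Hayashi and Motegi \cite{HM} proved that only a single full twist can produce a composite knot from the unknot. Goodman-Strauss also gave a general construction of such knots and conjectured a characterization of them. The cut-and-paste argument of Lemma~\ref{lem:split} is standard, and its genus one case belongs to this circle of ideas. What we add is the control of linking numbers and of the number of strands for a prescribed summand, the version in arbitrary genus, and the consequences for the invariants in \eqref{eq:chain}. The choice of knots in Theorem~\ref{thm:strands} was suggested by the example in \cite{BP}.

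\subsection{Structure of the paper}
Section~\ref{sec:twists} collects the known lower bounds. Section~\ref{sec:triples} develops the construction, and Section~\ref{sec:summands} proves Theorem~\ref{thm:summand}. In Section~\ref{sec:computations} we carry out the construction for two-bridge knots and prove Theorem~\ref{thm:strands}. Theorem~\ref{thm:triples} is proved in Section~\ref{sec:values}. Section~\ref{sec:examples} gives examples.

\section{Null-homologous twists}\label{sec:twists}
All knots are smooth and oriented. Our convention for the signature is $\sigma(T(2,2n+1))=-2n$.

\subsection{Definition and formal properties}
\begin{definition}
  Let $C\subset S^3\setminus K$ be an unknot with $\lk(C,K)=0$. Surgery on $C$ with coefficient $\pm1$ yields $S^3$ again. We say that the image of $K$ is obtained from $K$ by a \emph{null-homologous twist}. It is a twist \emph{on $2p$ strands} if $C$ bounds an embedded disk that meets $K$ transversely in at most $2p$ points.
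\end{definition}

A twist is undone by the opposite twist along the same disk. A twist from $K$ to $K'$ also gives a twist from $K\# J$ to $K'\# J$ on the same number of strands, because $J$ can be tied in a small ball missing the disk.

Recall that $u_a(K)$ is the least number of crossing changes leading from $K$ to a knot with trivial Alexander polynomial. It depends only on the Blanchfield pairing of $K$ by \cite[Theorem~1.1]{BF2}.

\begin{lemma}\label{lem:triangle}
  Let $\nu$ be $\tu$, $\tu_p$ or $u_a$. Then
  \[
    |\nu(K_1)-\nu(K_2)|\le \nu(K_1\# K_2)\le \nu(K_1)+\nu(K_2).
  \]
\end{lemma}
\begin{proof}
  For the right inequality, treat the two summands separately. For the left one, apply an optimal sequence of moves for $K_2$ to the knot $K_1\# K_2$. The result is $K_1\# K_2'$, where $K_2'$ is the unknot or, if $\nu=u_a$, has trivial Alexander module. In both cases $\nu(K_1\# K_2')=\nu(K_1)$. Each move changes $\nu$ by at most $1$, so $\nu(K_1)\le\nu(K_1\# K_2)+\nu(K_2)$. Now exchange the roles of $K_1$ and $K_2$.
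\end{proof}

\subsection{Lower bounds}
Let $m(K)$ be the Nakanishi index, the least number of generators of the Alexander module. For a prime $q$, let $r_q(K)$ be the dimension of the first homology with $\F_q$ coefficients of the double branched cover of $K$. Both $\sigma$ and $r_q$ are additive under connected sum, and $r_q(K)\ge1$ if $q$ divides $\det K$.

\begin{proposition}\label{prop:bounds}
  For every knot $K$ and every prime $q$,
  \[
    \tfrac12|\sigma(K)|\le u_a(K),\qquad r_q(K)\le m(K)\le u_a(K),\qquad u_a(K)\le\tu(K).
  \]
\end{proposition}
The lower bounds for $u_a$ are classical; see \cite[Section 4]{BF1}. The last inequality follows from Ince's theorem \cite{Ince} that $u_a(K)$ is also the least number of null-homologous twists leading to a knot with trivial Alexander polynomial.

We will also use Murasugi's congruence \cite{Mur}: with $\det K>0$,
\begin{equation}\label{eq:murasugi}
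  \det K\equiv(-1)^{\sigma(K)/2}\pmod 4.
\end{equation}

\section{Triples of cut systems}\label{sec:triples}
Let $\Sigma$ be a closed oriented surface of genus $g\ge1$ with two marked points $z,w$, and put $\So=\Sigma\setminus\{z,w\}$. We distinguish between isotopies \emph{in $\Sigma$}, which may pass over the marked points, and isotopies \emph{in $\So$}, which may not.

\subsection{The knot of a pair}
A \emph{cut system} is a family $\alpha=(\alpha_1,\dots,\alpha_g)$ of disjoint simple closed curves in $\So$ with connected complement. It determines a handlebody $H_\alpha$ with boundary $\Sigma$, in which the $\alpha_i$ bound disjoint disks. Join $z$ to $w$ by an embedded arc in $\Sigma\setminus\alpha$ and push its interior into $H_\alpha$. The resulting arc $a_\alpha$ is unknotted in the ball obtained by cutting $H_\alpha$ along the disks. Hence it is well defined up to isotopy fixing its endpoints.

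For an ordered pair of cut systems, set
\[
  Y(\alpha,\beta)=H_\alpha\cup(\Sigma\times[0,1])\cup H_\beta,\qquad
  K(\alpha,\beta)=a_\alpha\cup(\{z,w\}\times[0,1])\cup a_\beta,
\]
where $H_\alpha$ is attached at level $0$. The manifold is oriented as $\Sigma\times[0,1]$, and the knot runs upwards along $\{z\}\times[0,1]$. The manifold depends only on the isotopy classes of $\alpha$ and $\beta$ in $\Sigma$, and the knot depends only on their isotopy classes in $\So$. Reflection of $[0,1]$ shows that
\begin{equation}\label{eq:reverse}
  K(\beta,\alpha)=-K(\alpha,\beta).
\end{equation}

We call $\alpha$ and $\beta$ \emph{dual} if $\alpha_i$ meets $\beta_i$ transversely in one point and misses $\beta_j$ for $j\ne i$.

\begin{lemma}\label{lem:dual}
  If $\alpha$ and $\beta$ are dual, then $K(\alpha,\beta)$ is the unknot in $S^3$.
\end{lemma}
\begin{proof}
  Dual systems form the standard Heegaard diagram of $S^3$. The complement of $\alpha\cup\beta$ is connected, so it contains an arc $\delta$ from $z$ to $w$. Use $\delta$ to construct both $a_\alpha$ and $a_\beta$. The rectangle $\delta\times[0,1]$ and the traces of the two pushes form a disk bounded by $K(\alpha,\beta)$.
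\end{proof}

\subsection{Surgery on a third system}
We regard a third cut system $\gamma$ as the link $\gamma\times\{1/2\}$ in the complement of $K(\alpha,\beta)$, with the framing given by the surface $\Sigma\times\{1/2\}$.

\begin{lemma}\label{lem:split}
  Surgery on $\gamma$ turns the pair $(Y(\alpha,\beta),K(\alpha,\beta))$ into
  \[
    (Y(\alpha,\gamma),K(\alpha,\gamma))\;\#\;(Y(\gamma,\beta),K(\gamma,\beta)).
  \]
\end{lemma}
\begin{proof}
  Choose disjoint annular neighborhoods $A_i\subset\So$ of the curves $\gamma_i$. The surgery replaces $A_i\times[1/3,2/3]$ by a solid torus in which the two curves $\partial A_i\times\{1/2\}$ bound disjoint meridian disks. These disks cut the new solid torus into two balls.

  The surface $(\Sigma\setminus\bigcup_i A_i)\times\{1/2\}$ is connected and planar. Together with the $2g$ meridian disks it forms a separating sphere, which meets the knot only at $(z,1/2)$ and $(w,1/2)$. The part below this sphere is a copy of $H_\alpha\cup(\Sigma\times[0,1/2])$ with a $2$-handle attached along each $\gamma_i$. Cap it off with a ball containing an unknotted arc. This ball and the $2$-handles form $(H_\gamma,a_\gamma)$, so we obtain $(Y(\alpha,\gamma),K(\alpha,\gamma))$. In the same way, capping off the part above the sphere gives $(Y(\gamma,\beta),K(\gamma,\beta))$.
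\end{proof}

\subsection{Balanced triples}
We call a triple of cut systems \emph{standard} if there are disjoint one-holed tori $F_1,\dots,F_g\subset\Sigma$ such that the $i$-th curves of the three systems lie in $F_i$, and any two of them meet transversely in one point.

\begin{definition}\label{def:balanced}
  A triple $(\alpha,\beta,\gamma)$ of cut systems is \emph{balanced} if
  \begin{enumerate}[label=\textup{(B\arabic*)}]
    \item\label{B1} there is a standard triple whose three systems are isotopic in $\Sigma$ to $\alpha$, $\beta$ and $\gamma$, respectively;
    \item\label{B2} the curves can be oriented so that $[\alpha_i]+[\beta_i]+[\gamma_i]=0$ in $H_1(\So;\Z)$ for all $i$.
  \end{enumerate}
\end{definition}
The three isotopies in \ref{B1} are independent of one another. Both conditions are symmetric in $\alpha,\beta,\gamma$.

\begin{proposition}\label{prop:twists}
  Let $(\alpha,\beta,\gamma)$ be balanced. Then $K(\alpha,\beta)$, $K(\alpha,\gamma)$ and $K(\gamma,\beta)$ are knots in $S^3$, and $K(\alpha,\gamma)\# K(\gamma,\beta)$ is obtained from $K(\alpha,\beta)$ by $g$ null-homologous twists, performed along the curves $\gamma_i$.
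\end{proposition}
\begin{proof}
  The three ambient manifolds, and the framed link $\gamma\subset Y(\alpha,\beta)$, depend only on isotopy classes in $\Sigma$. To identify them we may therefore assume that the triple is standard. Any two of the systems are then dual, so all three manifolds are $S^3$. The splitting of $Y(\alpha,\beta)$ is a connected sum of $g$ splittings of genus one, and $\gamma_i$ is a $(1,\pm1)$ curve on the $i$-th torus. Such a curve is unknotted and has surface framing $\pm1$. Thus $\gamma$ is an unlink with framings $\pm1$.

  Now return to the given curves, and let $X$ be the complement of $K(\alpha,\beta)$. It contains $\So\times[0,1]$. The curves $\alpha_i$ and $\beta_i$ bound disks in $X$. By \ref{B2}, $\gamma_i$ is null-homologous in $X$, that is, it has linking number zero with the knot.

  Choose disjoint disks bounded by the $\gamma_i$ and twist along them one at a time. After each step the remaining curves still form an unlink with framings $\pm1$, and their linking numbers with the knot are still zero. So each step is a null-homologous twist. Lemma~\ref{lem:split} identifies the final knot.
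\end{proof}

\subsection{Counting strands}
If two curves on $\Sigma$ meet transversely in one point, their union has two \emph{smoothings}, each of which is a simple closed curve.

\begin{lemma}\label{lem:strands}
  Let $g=1$ and let $(\alpha,\beta,\gamma)$ be balanced. Suppose that $\alpha$ and $\beta$ are carried to curves $\alpha',\beta'\subset\So$ by isotopies in $\Sigma$ which pass transversely over a marked point $k$ and $\ell$ times, respectively. Suppose also that $\alpha'$ and $\beta'$ meet in one point, and that $\gamma$ is isotopic in $\So$ to a smoothing of $\alpha'\cup\beta'$. Then the twist of Proposition~\ref{prop:twists} is a twist on $k+\ell$ strands.
\end{lemma}
\begin{proof}
  Extend the disk bounded by $\alpha$ in $H_\alpha$ by the level-preserving trace of the first isotopy in $\Sigma\times[0,1/3]$. We obtain an embedded disk $D_-$ with boundary $\alpha'\times\{1/3\}$, which meets $K(\alpha,\beta)$ in $k$ points. In the same way we obtain a disk $D_+$ lying above level $2/3$, with boundary $\beta'\times\{2/3\}$, which meets the knot in $\ell$ points.

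  The projection of $\partial D_-\cup\partial D_+$ to $\Sigma$ has a single crossing. Either smoothing of this crossing is realized by surgery along a small vertical band at the crossing, making a quarter turn in the appropriate direction. The band lies in $\So\times[1/3,2/3]$, so it misses the knot and the interiors of $D_\pm$. The union of $D_-$, $D_+$ and the band is therefore an embedded disk meeting the knot in $k+\ell$ points. For the right choice of band, its boundary is isotopic to $\gamma\times\{1/2\}$ in $\So\times[0,1]$. Extend this isotopy to an ambient isotopy fixing the knot, and apply it to the disk.
\end{proof}

\section{Prescribing a summand}\label{sec:summands}

\subsection{Completing a pair to a balanced triple}
\begin{proposition}\label{prop:complete}
  For every $(g,1)$-knot $K$ there is a balanced triple $(\alpha,\beta,\gamma)$ of genus $g$ such that $K(\alpha,\gamma)=K$ and such that $\alpha$ and $\beta$ are dual.
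\end{proposition}
\begin{proof}
  Write $S^3=H_-\cup_\Sigma H_+$, where $K\cap H_\pm$ are boundary-parallel arcs. Orient $\Sigma$ and label the two points of $K\cap\Sigma$ in accordance with the conventions of Section~\ref{sec:triples}.

  \emph{Step 1.} By Waldhausen's theorem \cite{Wal}, every Heegaard splitting of $S^3$ is standard. So $H_-$ and $H_+$ have complete systems of meridian disks whose boundaries $\alpha^0$ and $\gamma^0$ are dual. These disks may meet $K$.

  Let $D\subset H_-$ be a disk along which $K\cap H_-$ is parallel to $\Sigma$. Some ambient isotopy of $H_-$ shrinks $D$ into a small neighborhood of a point of $\Sigma\setminus\alpha^0$, away from the meridian disks. Applying the inverse diffeomorphism to the meridian disks gives a complete system disjoint from $D$. Its boundary $\alpha$ is isotopic to $\alpha^0$ in $\Sigma$, and $(H_-,K\cap H_-)=(H_\alpha,a_\alpha)$. The same argument in $H_+$ gives a cut system $\gamma$, isotopic to $\gamma^0$ in $\Sigma$, such that $K=K(\alpha,\gamma)$.

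  \emph{Step 2.} Let $\beta_i^0$ be a smoothing of $\alpha_i^0\cup\gamma_i^0$, positioned so that $(\alpha^0,\beta^0,\gamma^0)$ is standard. Take an ambient isotopy of $\Sigma$ carrying $\alpha^0$ to $\alpha$. Let $\beta'$ be the image of $\beta^0$, perturbed to miss $z$ and $w$. Then $\alpha$ and $\beta'$ are dual, and $(\alpha,\beta',\gamma)$ satisfies \ref{B1}.

  Orient the curves so that $[\alpha_i]+[\beta'_i]+[\gamma_i]$ vanishes in $H_1(\Sigma;\Z)$. The kernel of $H_1(\So;\Z)\to H_1(\Sigma;\Z)$ is generated by the class $\zeta$ of a small loop around $z$. Hence there are integers $n_i$ with
  \begin{equation}\label{eq:defect}
    [\alpha_i]+[\beta'_i]+[\gamma_i]=n_i\zeta\quad\text{in }H_1(\So;\Z).
  \end{equation}

  \emph{Step 3.} Since $\Sigma\setminus\alpha$ is connected, there is a curve $\alpha_i'$ disjoint from $\alpha$ which cobounds with $\alpha_i$ an annulus containing $z$, but neither $w$ nor any other curve of $\alpha$. Let $\varphi_i$ be the product of a right-handed Dehn twist about $\alpha_i$ and a left-handed Dehn twist about $\alpha_i'$. This diffeomorphism fixes $z$ and $w$, preserves each curve of $\alpha$, and is isotopic to the identity in $\Sigma$.

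  With parallel orientations we have $[\alpha_i]-[\alpha_i']=\pm\zeta$. Replacing $\varphi_i$ by its inverse if necessary, we get
  \[
    (\varphi_i)_*[\beta_i']=[\beta_i']-\zeta,\qquad
    (\varphi_i)_*[\beta_j']=[\beta_j']\ \ (j\neq i),\qquad
    (\varphi_i)_*\zeta=\zeta.
  \]
  Put $\beta=\varphi_1^{n_1}\cdots\varphi_g^{n_g}(\beta')$. This system is dual to $\alpha$ and isotopic to $\beta'$ in $\Sigma$. By \eqref{eq:defect}, the triple $(\alpha,\beta,\gamma)$ satisfies \ref{B2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:summand}}
Take the triple of Proposition~\ref{prop:complete}, and put $J=K(\gamma,\beta)$. This is a $(g,1)$-knot in $S^3$. By Lemma~\ref{lem:dual}, $K(\alpha,\beta)$ is the unknot. By Proposition~\ref{prop:twists}, $g$ null-homologous twists turn it into $K\# J$. This proves (a).

For (b), apply Proposition~\ref{prop:twists} to the reordered triple $(\gamma,\beta,\alpha)$. It shows that $g$ null-homologous twists turn $J$ into $K(\gamma,\alpha)\# K(\alpha,\beta)$, which is $-K$ by \eqref{eq:reverse}. Hence $\tu(K\#-K)\le g+\tu(K\# J)\le 2g$.

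To see that the bounds are optimal, let $K$ be the connected sum of $g$ trefoils. It has bridge number $g+1$, so it is a $(g,1)$-knot. For every knot $J$, Proposition~\ref{prop:bounds} gives $\tu(K\# J)\ge r_3(K\# J)\ge g$. Likewise, $\tu(K\#-K)\ge 2g$.

Finally, if $K$ is nontrivial, then so is $K\# J$. For $g=1$ we conclude that $\tu(K\# J)=1$. \qed

\section{Computations for two-bridge knots}\label{sec:computations}

\subsection{Slopes}\label{sub:slopes}
We recall the standard description of the four-punctured sphere and of two-bridge knots; see \cite[Section 2.2.5]{FM} and \cite[Chapter 12]{BZ}.

Let $P$ be the quotient of $\R^2\setminus\Z^2$ by the group generated by the point reflections in the points of $\Z^2$. It is a sphere with four punctures, indexed by $(\Z/2)^2$. A \emph{direction} is a primitive vector $\bv\in\Z^2$, taken up to sign. A line of direction $\bv$ missing $\Z^2$ projects to a simple closed curve $c_\bv$. The segments of direction $\bv$ between consecutive lattice points project to two arcs, one on each side of $c_\bv$. Every embedded arc joining two distinct punctures is isotopic to an arc of this form.

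An arc of direction $\br$ meets $c_\bv$ in $|\det(\br,\bv)|$ points. We write $\tau_\bv$ for the Dehn twist about $c_\bv$. Its handedness is the same for all $\bv$, and is chosen so that it acts on directions by
\begin{equation}\label{eq:twist}
  \tau_\bv(\br)=\br+2\det(\br,\bv)\,\bv.
\end{equation}

Pushing the two arcs of a given direction into a ball gives a rational tangle. Let $B(\br,\bv)\subset S^3$ be the union of the tangle of direction $\br$ below the sphere and the tangle of direction $\bv$ above it. It is unchanged when an element of $\SL_2(\Z)$ is applied to both directions. If $\det(\br,\bv)$ is odd, it is a reversible knot with determinant $|\det(\br,\bv)|$. If $|\det(\bv,\bv')|=2$, then $B(\br,\bv)$ and $B(\br,\bv')$ differ by a crossing change.

For coprime $x,y$ with $y$ odd, the two-bridge knot with fraction $y/x$ is
\[
  S(y,x)=B((1,0),(x,y)).
\]
It satisfies $S(y,x+y)=S(y,x)=S(-y,-x)$ and $S(y,-x)=-S(y,x)$. We orient $P$ so that $S(2n+1,1)=T(2,2n+1)$.

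\subsection{Curves on the torus}
Let $g=1$, and fix a nonseparating curve $\eta\subset\So$. Identify $\So\setminus\eta$ with $P$, preserving orientation, so that the two sides of $\eta$ are the punctures $(0,0)$ and $(1,0)$, while $z=(0,1)$ and $w=(1,1)$.

If $\bv\equiv(0,1)\pmod 2$, then $c_\bv$ and $\eta$ cobound an annulus in $\Sigma$ containing $z$ but not $w$. All these curves $c_\bv$ are therefore isotopic in $\Sigma$ and, suitably oriented, homologous in $\So$.

A \emph{transversal} is a simple closed curve in $\So$ which, up to isotopy in $\So$, meets $\eta$ transversely in one point. It gives an arc in $P$, and thus has a direction $\br\equiv(1,0)\pmod2$. Two transversals of the same direction differ by a power of the Dehn twist about $\eta$. Consequently:
\begin{equation}\label{eq:rigid}
  \text{transversals of the same direction that are isotopic in $\Sigma$ are isotopic in $\So$.}
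\end{equation}

\begin{lemma}\label{lem:identify}
  If $\alpha$ is a transversal of direction $\br$, and $\gamma=c_\bv$ with $\bv\equiv(0,1)\pmod 2$, then $K(\alpha,\gamma)=B(\br,\bv)$.
\end{lemma}
\begin{proof}
  The curve $\eta$ is a core of the annulus $\Sigma\setminus\gamma$, and it separates $z$ from $w$ there. Construct $a_\gamma$ from an arc in this annulus crossing $\eta$ once. Then $\eta$ bounds a meridian disk $D\subset H_\gamma$ that meets $a_\gamma$ once. Remove a neighborhood of $D$ from $H_\gamma$ and add it to the other side of the splitting as a $2$-handle. Both sides become balls, and their common boundary, punctured by the knot, is $P$.

  The upper ball contains the two remaining pieces of $a_\gamma$. They are push-offs of two disjoint arcs in $P$ missing $\gamma$, so they form the tangle of direction $\bv$.

  The lower ball contains the cocore of the $2$-handle and the arc $a_\alpha$, extended vertically to the boundary. Since $\alpha$ meets $\eta$ once, the disk bounded by $\alpha$ extends across the $2$-handle to a disk along which the cocore is parallel to the arc $\alpha\setminus\eta$ in $P$. We may construct $a_\alpha$ from an arc in the open disk $\Sigma\setminus(\alpha\cup\eta)$, so that the two parallelisms are disjoint. Hence the lower tangle has direction $\br$.
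\end{proof}

\subsection{The second summand}
\begin{theorem}\label{thm:twobridge}
  Let $x$ be even and let $y$ be coprime to $x$. Then
  \[
    S(y,x)\;\#\;-S(y-2x,x)
  \]
  is obtained from the unknot by one null-homologous twist.
\end{theorem}
\begin{proof}
  Put $\gamma_0=c_{(0,1)}$, and let $\alpha$ be a transversal of direction $(1,0)$ meeting $\gamma_0$ once. Define
  \begin{equation}\label{eq:triple}
    \beta=\tau_{(0,1)}(\alpha),\qquad \gamma=c_{(x,y)}.
  \end{equation}
  After an isotopy of $\beta$ in a neighborhood of $\alpha\cup\gamma_0$, the triple $(\alpha,\beta,\gamma_0)$ is standard. Moreover, $[\beta]=[\alpha]\pm[\gamma_0]$ in $H_1(\So;\Z)$. The curve $\gamma$ is isotopic to $\gamma_0$ in $\Sigma$ and homologous to it in $\So$. Therefore $(\alpha,\beta,\gamma)$ is balanced. By Lemma~\ref{lem:dual}, $K(\alpha,\beta)$ is the unknot.

  Lemma~\ref{lem:identify} gives $K(\alpha,\gamma)=S(y,x)$. By \eqref{eq:twist}, $\beta$ is a transversal of direction $(1,2)$. Applying Lemma~\ref{lem:identify} and then the linear map $(s,t)\mapsto(s,t-2s)$, we find
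  \[
    K(\beta,\gamma)=B((1,2),(x,y))=B((1,0),(x,y-2x))=S(y-2x,x).
  \]
  The claim now follows from \eqref{eq:reverse} and Proposition~\ref{prop:twists}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strands}}
Use the triple \eqref{eq:triple} with $\bv=(x,y)=(2n,2n+1)$. We have
\[
  S(2n+1,2n)=S(2n+1,-1),\qquad S(1-2n,2n)=S(2n-1,-1).
\]
So the knot of Theorem~\ref{thm:twobridge} is $(-T(2,2n+1))\# T(2,2n-1)$, the mirror image of the knot in the statement. It remains to count the strands.

Put $\br_k=(2k-1,2k)$. The direction of $\alpha$ is $\br_0$, and that of $\beta$ is $\br_1$. Since $\det(\br_k,\br_{k+1})=-2$, an automorphism of $\Z^2$ takes the triangle with vertices $0,\br_k,\br_{k+1}$ to the triangle with vertices $(0,0),(1,0),(1,2)$. From this model we see that the triangle projects to a once-punctured disk in $P$, bounded by the arcs of directions $\br_k$ and $\br_{k+1}$ that join the two sides of $\eta$. The puncture is the image of the midpoint $(2k,2k+1)$ of the third side, which is $z$.

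Pushing a transversal of direction $\br_k$ across this disk therefore gives a transversal of direction $\br_{k+1}$, by an isotopy in $\Sigma$ that passes over a marked point once. Do this $n$ times to $\alpha$ and $n$ times to $\beta$. We obtain transversals $\alpha'$ and $\beta'$ of directions $\br_n$ and $\br_{n+1}$.

Since $\det(\br_n,\bv)=-1$, we may assume that $\alpha'$ meets $\gamma$ once. By \eqref{eq:twist}, the transversal $\tau_\bv(\alpha')$ has direction
\[
  \br_n-2\bv=-\br_{n+1}.
\]
In $\Sigma$, the curves $\gamma$ and $\alpha'$ are isotopic to $\gamma_0$ and $\alpha$. Hence $\tau_\bv(\alpha')$ is isotopic in $\Sigma$ to $\tau_{(0,1)}(\alpha)=\beta$, and so to $\beta'$. By \eqref{eq:rigid}, we may take $\beta'=\tau_\bv(\alpha')$.

Now $\alpha'$, $\beta'$ and $\gamma$ lie in a one-holed torus in $\So$, namely a neighborhood of $\alpha'\cup\gamma$, and in its homology $[\beta']=[\alpha']\pm[\gamma]$. After an isotopy in this one-holed torus, $\alpha'$ and $\beta'$ meet once, and $\gamma$ is isotopic to a smoothing of their union. Lemma~\ref{lem:strands} with $k=\ell=n$ shows that the twist is on $2n$ strands.

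For the second assertion, let $K_1$ be the sum of $k$ copies of $T(2,2p+1)$, and let $K_2$ be the sum of $k$ copies of $-T(2,2p-1)$. We have $u(K_1)\le pk$ and $\sigma(K_1)=-2pk$, so $\tu_p(K_1)=pk$ by Proposition~\ref{prop:bounds}. The first assertion and Lemma~\ref{lem:triangle} give $\tu_p(K_1\# K_2)\le k$. Equality holds because $\sigma(K_1\# K_2)=-2k$. \qed

\begin{remark}
  The knot $K_1\# K_2$ above has $2k$ nontrivial summands. Thus, for $p\ge2$, a sum of $N$ nontrivial knots need not have $\tu_p\ge N$. For $p=1$ this is another open problem.
\end{remark}

\section{The values on a connected sum}\label{sec:values}

\subsection{Two basic families}
\begin{lemma}\label{lem:basic}
  Let $n\ge1$ and $n'\in\{n-1,n\}$. There is a knot $L$ with
  \[
    \sigma(L)=-2n',\qquad u(L)\le n',\qquad \tu(T(2,2n+1)\#-L)=1.
  \]
\end{lemma}
\begin{proof}
  For $n'=n-1$, take $L=T(2,2n-1)$ and use Theorem~\ref{thm:strands}.

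  For $n'=n$, take $L=S(6n+1,-2n)$. Since $S(2n+1,-2n)=T(2,2n+1)$, Theorem~\ref{thm:twobridge} with $(x,y)=(-2n,2n+1)$ gives $\tu(T(2,2n+1)\#-L)=1$. By Proposition~\ref{prop:bounds}, $|\sigma(L)+2n|\le2$. As $6n+1\equiv 2n+1\pmod4$, the congruence \eqref{eq:murasugi} gives $\sigma(L)\equiv-2n\pmod 4$. Hence $\sigma(L)=-2n$.

  Finally, the directions $\bv_k=(-2k,6k+1)$ satisfy $\det(\bv_k,\bv_{k-1})=-2$. So $n$ crossing changes lead from $L=B((1,0),\bv_n)$ to the unknot $B((1,0),\bv_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:triples}}
By Lemma~\ref{lem:triangle}, each of (2) and (3) implies (1). Assume (1), and assume without loss of generality that $a\ge b$. We construct one pair of knots that satisfies both (2) and (3).

Write
\[
  a+b-c+1=n+n',\qquad n\ge1,\quad n'\in\{n-1,n\},
\]
which is possible since $c\le a+b$. From $c\ge1$ we get $n+n'\le 2a$, so $n\le a$. From $c\ge a-b$ we get $n+n'\le 2b+1$, so $n'\le b$. Thus $i=a-n$ and $j=b-n'$ are nonnegative, and $c=i+j+1$.

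Let $q$ be a prime divisor of $2n+1$, and let $d$ be the one of $q$ and $3q$ that is congruent to $3$ modulo $4$. The knot $S(d,2)$ is one crossing change away from the unknot $S(1,0)$, and it has determinant $d$. By \eqref{eq:murasugi}, its signature is $\pm2$. Let $Q$ be this knot or its mirror image, chosen so that $\sigma(Q)=-2$. With $L$ as in Lemma~\ref{lem:basic}, and with $iQ$ denoting the sum of $i$ copies of $Q$, put
\[
  K_1=T(2,2n+1)\# iQ,\qquad K_2=-(L\# jQ).
\]
Then $\sigma(K_1)=-2a$ and $u(K_1)\le a$, while $\sigma(K_2)=2b$ and $u(K_2)\le b$. By Proposition~\ref{prop:bounds}, all the invariants in \eqref{eq:chain} equal $a$ on $K_1$ and $b$ on $K_2$.

To untie $K_1\# K_2$, remove the copies of $Q$ and $-Q$ by $i+j$ crossing changes, and then apply the twist of Lemma~\ref{lem:basic}. This shows that $\tu(K_1\# K_2)\le c$. On the other hand, $q$ divides the determinants of $T(2,2n+1)$ and of all $i+j$ copies of $\pm Q$. Therefore
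\[
  c\le r_q(K_1\# K_2)\le u_a(K_1\# K_2)\le\tu(K_1\# K_2)\le c,
\]
which completes the proof. \qed

\section{Examples}\label{sec:examples}

\begin{example}[Small knots]
  Take $x=2$ in Theorem~\ref{thm:twobridge}. For $y=7$ we obtain the sum of $5_2$ and the trefoil of the opposite signature. For $y=9$ we obtain $6_1\#4_1$. Both sums have untwisting number $1$. Their summands have unknotting number $1$, so by \cite{Sch} both sums have unknotting number $2$.

  By \cite[Section 7.4]{BP}, the Alexander polynomials of the two summands must then generate the unit ideal of $\Z[t^{\pm1}]$. Indeed, with $s=t+t^{-1}$, we have $2(s-1)-(2s-3)=1$ in the first case and $2(3-s)-(5-2s)=1$ in the second.
\end{example}

\begin{example}[A knot and its mirror image]\label{ex:mirror}
  Let $K$ be a $(1,1)$-knot with nontrivial Alexander polynomial, for instance a nontrivial torus knot. The Alexander module of $K\#-K$ is the direct sum of two copies of a nonzero module, so it is not cyclic. Theorem~\ref{thm:summand}(b) and Proposition~\ref{prop:bounds} give
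  \[
    \tu(K\#-K)=u_a(K\#-K)=2.
  \]
\end{example}

\begin{example}[Two-strand torus knots of opposite signs]
  Let $a,b\ge1$ and $K=T(2,2a+1)\#-T(2,2b+1)$. This family contains the first counterexamples to the additivity of $u$ \cite{BH1}. We have
  \[
    \tu(K)=u_a(K)=\begin{cases}|a-b|,& a\neq b,\\ 2,& a=b.\end{cases}
  \]
  The case $a=b$ is Example~\ref{ex:mirror}. If $a>b$, then $a-b-1$ crossing changes lead to $T(2,2b+3)\#-T(2,2b+1)$, which is untied by one twist. The signature gives the matching lower bound. The case $a<b$ follows by taking mirror images.
\end{example}

For a $(g,1)$-knot $K$, the minimum of $\tu(K\# J)$ over all knots $J$ lies between $m(K)$ and $g$. The lower bound can be refined to the Ma--Qiu index, the least number of normal generators of the commutator subgroup of the knot group. This index bounds $\tu$ from below \cite{Ito}, and it cannot drop under connected sum, because the group of $K\# J$ retracts onto that of $K$.

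\begin{question}
  Is $\min_J\tu(K\# J)$ equal to the Ma--Qiu index of $K$ for every knot $K$?
\end{question}

\end{document}
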